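\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bH{\mathbb{H}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cU{\mathcal{U}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quasilinear equations with controlled growth]
{A short proof of global regularity for quasilinear elliptic and parabolic
equations with controlled growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong and Kim on global gradient bounds
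and H\"older continuity for quasilinear equations with controlled growth and
small BMO leading coefficients. The proof quotes only linear theory. It needs
neither a reverse H\"older inequality nor a bootstrap in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\bR^d$ be a bounded Lipschitz domain. We consider the
Dirichlet problem
\begin{equation}\label{ell}
\left\{\begin{aligned}
-D_i\big(A_{ij}(x,u)D_ju+a_i(x,u)\big)&=b(x,u,Du)&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
for $d\ge2$ and, for $d\ge1$, its parabolic counterpart
\begin{equation}\label{par}
\left\{\begin{aligned}
u_t-D_i\big(A_{ij}(t,x,u)D_ju+a_i(t,x,u)\big)&=b(t,x,u,Du)&&\text{in }\cU_T,\\
u&=0&&\text{on }\partial_p\cU_T,
\end{aligned}\right.
\end{equation}
where $\partial_p\cU_T$ is the parabolic boundary of $\cU_T=(0,T)\times\Omega$.
To treat the two together, we write $X=x$, $n=d$ for \eqref{ell} and $X=(t,x)$,
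$n=d+2$ for \eqref{par}. Let $\gamma=2n/(n-2)$ if $n>2$, and let $\gamma>2$ be
arbitrary if $n=2$. We suppose that $A_{ij}$, $a_i$, $b$ are Carath\'eodory
functions, defined for all $X$, such that
\begin{gather}
|A_{ij}|\le\mu^{-1},\qquad A_{ij}\xi_i\xi_j\ge\mu|\xi|^2,\label{ellip}\\
|a_i(X,z)|\le\mu_1\big(|z|^{\gamma/2}+f\big),\qquad
|b(X,z,\xi)|\le\mu_2\big(|\xi|^{\lambda}+|z|^{\gamma-1}+g\big).\label{growth}
\end{gather}
Here $\lambda=2-2/\gamma$, the constants $\mu,\mu_1,\mu_2$ are positive, and
$f,g$ are nonnegative functions of $X$. The inequalities \eqref{growth} are the
\emph{controlled growth conditions}. Their exponents are critical for the
energy space.

Dong and Kim \cite{DK} proved that if $f\in L_\sigma$ and $g\in L_\tau$ with
$\sigma>n$ and $\tau>n/2$, then every weak solution has $Du\in L_p$ for the same
$p>n$ as in the linear theory, and is H\"older continuous with exponent $1-n/p$.
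They assume that the $A_{ij}$ are uniformly continuous in $u$, and that their
mean oscillation in $x$ and the Lipschitz constant of $\partial\Omega$ are
small. Our purpose is to give a short proof of this theorem under the same
hypotheses. One part of the parabolic statement, the bound for $u_t$, is
incorrect as written. We give counterexamples in Remark \ref{rem} and prove a
corrected bound.

For exponents strictly below those in \eqref{growth}, the elliptic result is due
to Palagachev \cite{Pa}, who raised the integrability of $Du$ by repeated use of
linear estimates. With critical exponents this bootstrap gains nothing when
started from $L_2$. The proof in \cite{DK} therefore has three stages. Interior
and boundary reverse H\"older inequalities, with Gehring's lemma, give
$Du\in L_{2+\varepsilon}$. Two theorems on quasilinear equations
\cite[Theorems V.2.1 and V.1.1]{LSU} then give boundedness and continuity.
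Finally the bootstrap is run, using linear estimates for a whole interval of
exponents. Kim \cite{Kim} follows the same scheme for the conormal problem. For
Reifenberg flat domains, see Palagachev and Softova \cite{PS}.

We use no reverse H\"older inequality, no theorem on quasilinear equations, and
no bootstrap. Boundedness comes directly from testing with truncations of $u$.
The rest comes from a single splitting
\[
b(X,u,Du)=h_m+e_m,\qquad |e_m|\le\mu_2|Du|^\lambda 1_{\{|Du|>m\}},
\]
in which $h_m$ is admissible data for the linear theory. For large $m$ the error
$e_m$ is small in two ways. First, it is at most a small multiple of $|Du|^2$.
The maximum principle, with a barrier built from $u^2$, then shows that $u$ is a
uniform limit of continuous solutions of linear equations. Second,
$e_m=c_m\cdot Du$ with $c_m$ small in $L_n$. A Neumann series then takes $Du$
from $L_2$ to $L_p$ in one step. The only regularity theorems we quote are the
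linear De Giorgi--Nash theorem and, for one exponent, the linear gradient
estimate that \cite{DK} also quotes. The reverse H\"older inequalities of
\cite{DK}, which hold for systems too, are bypassed and not reproved.

The individual devices have a history. Splitting a critical term into a bounded
and a small part goes back at least to Brezis and Kato \cite{BK}, and contraction
in two spaces at once is the regularity lifting described by Chen and Li
\cite{CL}. De Giorgi's truncation method was applied to elliptic equations with
critical growth by Ho, Kim, Winkert, and Zhang \cite{HKWZ}. Control of $|Du|^2$
through the equation for $u^2$ is familiar from systems with quadratic growth,
as in Hildebrandt and Widman \cite{HW}. The work closest to our last step is
that of Kim, Ryu, and Woo \cite{KRW} on linear parabolic equations with critical
lower order coefficients. Lemma \ref{emb}(ii) and Corollary \ref{lin} are
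special cases of their results, and the duality argument is the one they use.
We include short proofs of both.

Section \ref{secnot} fixes notation and Section \ref{secmain} states the
theorems. Section \ref{seclin} collects the linear facts. The whole nonlinear
argument is in Section \ref{secproof}.

\section{Notation and definitions}\label{secnot}

Let $\cU=\Omega$ in the elliptic case and $\cU=\cU_T$ in the parabolic case. In
the elliptic case all references to $t$ are to be dropped. We write
$\|\cdot\|_r$ for the norm of $L_r(\cU)$, $r'$ for $r/(r-1)$, and $(v)_E$ for
the average of $v$ over $E$. For $X=(t,x)$ and $Y=(s,y)$, put
\[
|X-Y|=\max\{|t-s|^{1/2},|x-y|\},\qquad Q_R(X)=(t-R^2,t)\times B_R(x).
\]
The norm of $C^\alpha(\bar\Omega)$, or of $C^{\alpha/2,\alpha}(\bar\cU_T)$, is
\[
|v|_\alpha=\sup_{\cU}|v|+\sup_{X\ne Y}\frac{|v(X)-v(Y)|}{|X-Y|^\alpha}.
\]

The energy space $V$ is $\mathring W^1_2(\Omega)$ in the elliptic case and
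$L_\infty(0,T;L_2(\Omega))\cap L_2(0,T;\mathring W^1_2(\Omega))$ in the
parabolic case. In both cases Sobolev's inequality (see \cite[\S II.3]{LSU})
reads
\begin{equation}\label{sob}
\|v\|_\gamma\le N\|v\|_V.
\end{equation}
For $u\in V$ we abbreviate
\[
\hat a_i(X)=a_i(X,u(X)),\qquad \hat b(X)=b(X,u(X),Du(X)).
\]
If $f\in L_2$ and $g\in L_{\gamma'}$, then
$\hat a=(\hat a_1,\dots,\hat a_d)\in L_2$ and $\hat b\in L_{\gamma'}$. We say
that $u\in V$ is a weak solution of \eqref{ell} or \eqref{par} if
\[
\int_\cU\big(-u\varphi_t+A_{ij}(X,u)D_juD_i\varphi+\hat a\cdot D\varphi
-\hat b\varphi\big)=0
\quad\text{for all }\varphi\in C_0^\infty([0,T)\times\Omega).
\]

As in \cite{DK}, $\bH^{-1}_r$ consists of the distributions $\Div G+h$ on
$\cU_T$ with $G,h\in L_r$, normed by the infimum of $\|G\|_r+\|h\|_r$. The space
$\cH^1_r$ consists of the functions $v$ with $v,Dv\in L_r$ and
$v_t\in\bH^{-1}_r$.

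\section{Main results}\label{secmain}

Besides \eqref{ellip} and \eqref{growth}, we make the three assumptions of
\cite{DK}.

\begin{assumption}[$\beta$]\label{Adom}
For some $R_0\in(0,1]$, each set $\Omega\cap B_R(x_0)$ with
$x_0\in\partial\Omega$ and $R\le R_0$ equals
$\{x\in B_R(x_0):x^1>\phi(x^2,\dots,x^d)\}$ in suitable Cartesian coordinates,
where $\phi$ has Lipschitz constant at most $\beta$.
\end{assumption}

For a matrix $a=(a_{ij}(X))$, let $a^\#_R$ be the supremum, over all
$i,j,t_0,x_0$ and $r\le R$, of the average of $|a_{ij}(t,x)-a_{ij}(t,y)|$ over
$t\in(t_0-r^2,t_0)$ and $x,y\in B_r(x_0)$.

\begin{assumption}[$\rho$]\label{Abmo}
For some $R_1\in(0,1]$ we have $A(\cdot,z)^\#_{R_1}\le\rho$ for all $z\in\bR$.
\end{assumption}

\begin{assumption}\label{Acont}
We have $|A_{ij}(X,z_1)-A_{ij}(X,z_2)|\le\omega(|z_1-z_2|)$ for all $X,z_1,z_2$,
where $\omega$ is continuous and $\omega(0)=0$.
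\end{assumption}

We may take $\omega$ nondecreasing. Given $\sigma\in(n,\infty)$ and
$\tau\in(n/2,\infty)$, let $\tau^*=n\tau/(n-\tau)$ if $\tau<n$ and
$\tau^*=\infty$ otherwise, and set
\[
p=\min\{\sigma,\tau^*\}>n,\qquad \alpha=1-n/p.
\]

\begin{theorem}[Elliptic equations]\label{thmE}
There are $\beta,\rho>0$, depending only on $d,\mu,\sigma,\tau$, with the
following property. If Assumptions \ref{Adom}$(\beta)$, \ref{Abmo}$(\rho)$, and
\ref{Acont} hold, $f\in L_\sigma(\Omega)$, and $g\in L_\tau(\Omega)$, then every
weak solution $u$ of \eqref{ell} satisfies
\begin{equation}\label{main}
\|u\|_p+\|Du\|_p+|u|_\alpha\le N.
\end{equation}
\end{theorem}

\begin{theorem}[Parabolic equations]\label{thmP}
There are $\beta,\rho>0$, depending only on $d,\mu,\sigma,\tau$, with the
following property. If Assumptions \ref{Adom}$(\beta)$, \ref{Abmo}$(\rho)$, and
\ref{Acont} hold, $f\in L_\sigma(\cU_T)$, and $g\in L_\tau(\cU_T)$, then every
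weak solution $u$ of \eqref{par} satisfies \eqref{main} and
\begin{equation}\label{time}
\|u_t-\hat b\|_{\bH^{-1}_p}+\|\hat b\|_{\min\{\tau,\,p/\lambda\}}\le N.
\end{equation}
\end{theorem}

In both theorems $N$ depends on $d$, $\mu$, $\mu_1$, $\mu_2$, $\gamma$,
$\sigma$, $\tau$, $\|f\|_\sigma$, $\|g\|_\tau$, $R_1$, $\omega$, $\cU$, and, as
in \cite{DK}, on $u$. The solution enters only through the rates at which
$\int_{\{|u|>k\}}|u|^\gamma$ and $\int_{\{|Du|>k\}}|Du|^2$ tend to zero as
$k\to\infty$.

\begin{remark}\label{rem}
In \cite[Theorem 3.10]{DK} the parabolic estimate is written as
$\|u\|_{\cH^1_p}\le N$, which includes the claim $u_t\in\bH^{-1}_p$. By
\eqref{time}, that claim holds exactly when $\hat b\in\bH^{-1}_p$. The following
examples show that it can fail for every admissible pair $(\sigma,\tau)$. They
are not used later.

Let $\Omega$ be a ball, $A_{ij}=\delta_{ij}$, and $v=t^{1-1/p}\eta(x)$, where
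$0\le\eta\in C_0^\infty(\Omega)$ and $\eta\not\equiv0$. Then $v_t\in L_2$, but
$v_t\notin\bH^{-1}_p$ because $\int v_t\eta\,dx\notin L_p(0,T)$. If $p=\tau^*$,
then $u=v$ solves \eqref{par} with $a_i=0$ and $b=v_t-\Delta v\in L_\tau$. This
obstruction was noted for linear equations in \cite[\S2]{KRW}.

If $p=\sigma$, take $\zeta\in C_0^\infty(\Omega)$ equal to $1$ near the support
of $\eta$, and let
\[
u=v+w,\qquad w=t^{1-\theta}\zeta\chi,\qquad \chi=\dist(x^1/t,\bZ),\qquad
\theta=1/(\lambda p).
\]
Since $t^{-\theta}\in L_p$, we have $Du\in L_p$ and
$w_t=t^{-\theta}\zeta\,((1-\theta)\chi-x^1D_1\chi)\in\bH^{-1}_p$. Hence
$w_t-\Delta u=D_ia_i$ for some $a_i\in L_p$. On the support of $\eta$ we have
$|D_1w|=t^{-\theta}$, so $0\le v_t\le\mu_2(|Du|^\lambda+1)$ for some $\mu_2$.
Thus $u\in\cH^1_2$ solves \eqref{par} with
$b=\min\{v_t,\mu_2(|\xi|^\lambda+1)\}$, and $u_t\notin\bH^{-1}_p$.
\end{remark}

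\section{Linear estimates}\label{seclin}

Define $q$ by $1/q=1/p+1/n$. Then $n/2<q\le\tau$ and $2q<p$. We may also assume
that
\begin{equation}\label{gap}
2q'<\gamma.
\end{equation}
For $n>2$ this is the inequality $q>n/2$. For $n=2$ we increase $\gamma$, which
preserves \eqref{growth} if $f,g$ are replaced by $f+1,g+2$. In particular,
$L_q\subset L_{\gamma'}$.

Let $a_{ij}(X)$ be measurable functions satisfying \eqref{ellip}, and let
\[
Lv=v_t-D_i(a_{ij}D_jv).
\]
We recall the energy theory; see \cite[Chapter III]{LSU} and
\cite[Chapter 8]{GT}. For $F\in L_2$ and $h\in L_{\gamma'}$, the equation
$Lv=\Div F+h$ with zero boundary and initial data has a unique weak solution
$v=S(F,h)\in V$. It belongs to $C([0,T];L_2(\Omega))$, and
\begin{equation}\label{energy}
\|S(F,h)\|_V\le N(\|F\|_2+\|h\|_{\gamma'}).
\end{equation}
If $W\in V\cap C([0,T];L_2(\Omega))$, $W(0,\cdot)=0$, and $LW\le0$ in the sense
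of distributions, then testing with $W_+$ gives $W\le0$. This is the maximum
principle. Here and below, test functions that are not smooth in $t$ are
justified in the usual way by Steklov averaging.

The next two propositions are the regularity theorems that we quote.

\begin{proposition}[De Giorgi--Nash]\label{DGN}
There are $\nu\in(0,1)$ and $N$, depending only on $d,\mu,p,\cU$, such that for
$F\in L_p$ and $h\in L_q$ the function $S(F,h)$ is continuous on $\bar\cU$,
vanishes on the (parabolic) boundary, and satisfies
\[
|S(F,h)|_\nu\le N(\|F\|_p+\|h\|_q).
\]
\end{proposition}

See \cite[Theorems 8.16 and 8.29]{GT} in the elliptic case, and
\cite[Theorems III.7.1 and III.10.1]{LSU} or \cite[Chapter VI]{Li} in the
parabolic case.

\begin{proposition}\label{CZ}
For $r\in(1,2)$ there are $\beta,\rho_1>0$, depending only on $d,\mu,r$, such
that if Assumption \ref{Adom}$(\beta)$ holds and $a^\#_R\le\rho_1$ for some
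$R\in(0,1]$, then
\[
\|DS(F,0)\|_r\le N(d,\mu,r,R,\cU)\|F\|_r\qquad\text{for all }F\in L_2.
\]
\end{proposition}

This is part of the $W^1_r$ and $\cH^1_r$ solvability theory for coefficients
with small mean oscillation, which is valid for $1<r<\infty$. See \cite{By,DK10}
for elliptic equations and \cite{DK11,CK} for parabolic equations. To allow a
free term in $L_q$, we combine it with the second of the following standard
embeddings.

\begin{lemma}\label{emb}
Let $w\in V$. In the parabolic case suppose that $w_t=\Div G+h$ and
$w(0,\cdot)=0$, where $G\in L_2$ and $h\in L_q$. In the elliptic case put $G=0$
and $h=0$. Let $H=|Dw|+|G|$. Then
\begin{enumerate}
\item[(i)] $|w|_\alpha\le N(\|H\|_p+\|h\|_q)$,
\item[(ii)] $\|w\|_{q'}\le N\|H\|_{p'}$ if $h=0$,
\end{enumerate}
where $N=N(d,p,\cU)$.
\end{lemma}

\begin{proof}
Since $1/q'=1/p'-1/n$, in the elliptic case these are the inequalities of Morrey
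and Sobolev. In the parabolic case extend $w,G,h$ by zero to
$(-\infty,T)\times\bR^d$. For every $Q_R=Q_R(t_0,x_0)$ with $t_0\le T$ we claim
that
\begin{equation}\label{poin}
\big(|w-(w)_{Q_R}|\big)_{Q_R}\le NR\,(H)_{Q_{2R}}+NR^2(|h|)_{Q_{2R}}.
\end{equation}
If $B_R(x_0)\not\subset\Omega$, then $w(t,\cdot)$ vanishes on a fixed fraction
of $B_{2R}(x_0)$, and Poincar\'e's inequality in $x$ gives \eqref{poin}.
Otherwise take $\eta\in C_0^\infty(B_R(x_0))$ with integral $1$ and
$|\eta|+R|D\eta|\le NR^{-d}$, and put $\bar w(t)=\int w\eta\,dx$. Poincar\'e's
inequality in $x$ bounds $(|w-\bar w|)_{Q_R}$ by the right side of \eqref{poin}.
The oscillation of $\bar w$ on $(t_0-R^2,t_0)$ has the same bound, because
$\bar w'=\int(h\eta-G\cdot D\eta)\,dx$. This proves the claim.

By H\"older's inequality the right side of \eqref{poin} is at most
$NR^\alpha(\|H\|_p+\|h\|_q)$. So (i) follows from Campanato's characterization
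of H\"older spaces \cite[Chapter IV]{Li}.

For (ii) we use Hedberg's argument \cite{He}. Let $\cM$ be the parabolic maximal
operator and $r=p'$. By \eqref{poin},
\[
|(w)_{Q_{R/2}}-(w)_{Q_R}|\le N\min\{R\,\cM H(t_0,x_0),\ R^{1-n/r}\|H\|_r\}.
\]
Summing over $R=2^j$, $j\in\bZ$, gives $|w|\le N(\cM H)^{1-r/n}\|H\|_r^{r/n}$
almost everywhere. As $q'(1-r/n)=r$, the maximal theorem yields (ii).
\end{proof}

\begin{corollary}\label{lin}
Under the hypotheses of Proposition \ref{CZ} with $r=p'$, for all $F\in L_p$ and
$h\in L_q$ we have
\[
\|DS(F,h)\|_p\le N(d,\mu,p,R,\cU)(\|F\|_p+\|h\|_q).
\]
\end{corollary}

\begin{proof}
Given $\Phi\in C_0^\infty(\cU;\bR^d)$, let $w\in V$ solve
$w_t+D_i(a_{ji}D_jw)=\Div\Phi$ with $w(T,\cdot)=0$. After reversing time,
Proposition \ref{CZ} and Lemma \ref{emb}(ii) give
$\|Dw\|_{p'}+\|w\|_{q'}\le N\|\Phi\|_{p'}$. Testing the equations for $w$ and
$S(F,h)$ against each other, we get
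\[
\int_\cU DS(F,h)\cdot\Phi=\int_\cU(hw-F\cdot Dw)
\le N(\|F\|_p+\|h\|_q)\|\Phi\|_{p'}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thmE} and \ref{thmP}}\label{secproof}

Take $\beta$ and $\rho_1$ from Proposition \ref{CZ} with $r=p'$, and let
$\rho=\rho_1/2$. Fix a weak solution $u$, and form $L$ and $S$ with the
coefficients $a_{ij}(X)=A_{ij}(X,u(X))$. Thus $u=S(\hat a,\hat b)$. Put
$\psi=1+f^2+g\in L_q$. By \eqref{growth} and Young's inequality,
\begin{equation}\label{young}
|\hat a||Du|+|\hat b||u|\le\frac\mu2|Du|^2+N\big(|u|^\gamma+f^2+g|u|\big).
\end{equation}

\begin{lemma}\label{bdd}
We have $\|u\|_\infty\le N$.
\end{lemma}

\begin{proof}
Let $E_k=\{|u|>k\}$ and $y(k)=\int_{E_k}|u|^\gamma$, so that $y(k)\to0$ as
$k\to\infty$. Take $k\ge1$ with $y(k)\le1$ and test the equation with
$w=(|u|-k)_+\sgn u$. By \eqref{sob}, \eqref{young}, and \eqref{gap},
\[
\|w\|_\gamma^2\le N\|w\|_V^2\le N\int_{E_k}\big(|u|^\gamma+\psi u^2\big)
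\le Ny(k)+N\|\psi\|_q\,y(k)^{1/q'}\le Ny(k)^{1/q'}.
\]
For $l>k$ we have $|u|\le\frac l{l-k}|w|$ on $E_l$. Therefore
\[
y(l)\le N\Big(\frac l{l-k}\Big)^\gamma y(k)^{1+\delta},\qquad
\delta=\frac\gamma{2q'}-1>0.
\]
So the numbers $y_j=y((2-2^{-j})k)$ satisfy
$y_{j+1}\le N_02^{j\gamma}y_j^{1+\delta}$, with $N_0$ independent of $k$. Fix
$k$ so large that $N_0y_0^\delta\le2^{-\gamma/\delta}$. Induction gives
$y_j\le2^{-j\gamma/\delta}y_0$. Hence $y(2k)=0$, that is, $|u|\le2k$.
\end{proof}

It follows that $\|\hat a\|_p\le N$ and $|\hat b|\le\mu_2|Du|^\lambda+N\psi$.
For real $m\ge1$, define
\[
e_m=\min\big\{|\hat b|,\ \mu_2|Du|^\lambda1_{\{|Du|>m\}}\big\}\sgn\hat b,
\qquad h_m=\hat b-e_m,\qquad v_m=S(\hat a,h_m).
\]
Then $|h_m|\le\mu_2m^\lambda+N\psi$, and so
\begin{equation}\label{split}
u=v_m+S(0,e_m),\qquad \|h_m\|_q\le Nm^\lambda.
\end{equation}
The constants $N$ here and below do not depend on $m$.

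\begin{lemma}\label{cont}
We have $|u|_{\nu/\gamma}\le N$, and $u$ vanishes on the (parabolic) boundary.
\end{lemma}

\begin{proof}
Since $u$ is bounded, we may test the equation with $2u\varphi$, where
$\varphi\in C_0^\infty(\cU)$. Together with \eqref{young} this gives, in the
sense of distributions,
\begin{align*}
L(u^2)&=\Div(2u\hat a)+2\big(u\hat b-\hat a\cdot Du-a_{ij}D_iuD_ju\big)\\
&\le\Div(2u\hat a)+N_1\psi-\mu|Du|^2.
\end{align*}
Let $Z=S(2u\hat a,N_1\psi)$. Then $L(Z-u^2)\ge\mu|Du|^2$, and $|Z|\le N$ by
Proposition \ref{DGN}. With $\varepsilon_m=\mu_2\mu^{-1}m^{-2/\gamma}$ we have
\[
\pm L(u-v_m)=\pm e_m\le\mu_2m^{-2/\gamma}|Du|^2\le\varepsilon_mL(Z-u^2).
\]
The maximum principle, applied to $\pm(u-v_m)-\varepsilon_m(Z-u^2)$, yields
\[
|u-v_m|\le\varepsilon_m(Z-u^2)\le Nm^{-2/\gamma}.
\]
Thus $v_m\to u$ uniformly. By Proposition \ref{DGN} and \eqref{split}, $v_m$
vanishes on the (parabolic) boundary and $|v_m|_\nu\le Nm^{2-2/\gamma}$. So $u$
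is continuous on $\bar\cU$, vanishes on that boundary, and satisfies
\[
|u(X)-u(Y)|\le Nm^{-2/\gamma}\big(1+m^2|X-Y|^\nu\big).
\]
For $0<|X-Y|\le1$, take $m=|X-Y|^{-\nu/2}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmE} and \ref{thmP}]
Extend $u$ by zero for $x\notin\Omega$ or $t<0$, and by $u(T,x)$ for $t>T$. The
extension is H\"older continuous by Lemma \ref{cont}, and
$a_{ij}(X)=A_{ij}(X,u(X))$ is now defined everywhere. Comparing $a_{ij}$ with
$A_{ij}(\cdot,u(X_0))$ on each $Q_r(X_0)$, we find
\[
a^\#_R\le\rho+2\omega(NR^{\nu/\gamma})\le\rho_1
\]
for a sufficiently small $R\le R_1$. Hence Corollary \ref{lin} applies to $S$.

Write $e_m=c_m\cdot Du$, where $c_m=e_mDu/|Du|^2$ on $\{|Du|>m\}$ and $c_m=0$
elsewhere. Let $\kappa=2\gamma/(\gamma-2)$. Then $\kappa\ge n$ (with equality if
$n>2$) and $1/\kappa+1/2=1/\gamma'$. Since $(\lambda-1)\kappa=2$,
\[
\|c_m\|_\kappa^\kappa\le\mu_2^\kappa\int_{\{|Du|>m\}}|Du|^2\to0
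\qquad\text{as }m\to\infty.
\]
Consider the linear operator $K\Phi=DS(0,c_m\cdot\Phi)$ on $L_2(\cU;\bR^d)$. By
\eqref{energy}, Corollary \ref{lin}, and H\"older's inequality,
\begin{align*}
\|K\Phi\|_2&\le N\|c_m\cdot\Phi\|_{\gamma'}\le N\|c_m\|_\kappa\|\Phi\|_2,\\
\|K\Phi\|_p&\le N\|c_m\cdot\Phi\|_{q}\le N\|c_m\|_\kappa\|\Phi\|_p.
\end{align*}
Fix $m$ so large that $K$ has norm at most $1/2$ on both $L_2$ and $L_p$. By
\eqref{split}, $Du=Dv_m+KDu$, and therefore
\[
Du=\sum_{j=0}^\infty K^jDv_m\qquad\text{in }L_2.
\]
Corollary \ref{lin} gives $\|Dv_m\|_p\le Nm^\lambda$. So the series also
converges in $L_p$, and $\|Du\|_p\le2\|Dv_m\|_p\le Nm^\lambda$.

This bounds $\hat b=h_m+c_m\cdot Du$ in $L_q$ and $G_i=a_{ij}D_ju+\hat a_i$ in
$L_p$. In the parabolic case $u_t=\Div G+\hat b$. Lemma \ref{emb}(i) now bounds
$|u|_\alpha$, which proves \eqref{main} in both cases. Finally, \eqref{time}
follows from $u_t-\hat b=\Div G$, \eqref{growth}, and \eqref{main}.
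\end{proof}

\end{document}
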